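\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{On the size and frequency of local maxima of gaps between consecutive primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
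\maketitle

\section{Introduction}

Write $\cP=\{p_n\}$ for the increasing sequence of primes, and put $d_n=p_n-p_{n-1}$. The comparison of neighbouring gaps began in 1948 with the work of Erd\H os and Tur\'an \cite{ET}, \cite{Erd1} on the sign of $d_{n+1}-d_n$. For a general real linear form
\beq\label{eq:T}
T_n=\sum_{i=1}^{\ell}\alpha_i d_{n+i},
\eeq
Erd\H os, P\'olya and Tur\'an conjectured (see \cite{Erd2}) that there are infinitely many sign changes as soon as one coefficient is positive and another is negative.

Pintz \cite{Pin1} proved this by finding gaps which dominate their neighbours on both sides. With the notation
\[
\Delta_\ell(m)=\max\bigl(d_{m-\ell},\dots,d_{m-1},d_{m+1},\dots,d_{m+\ell}\bigr),
\]
his result is
\beq\label{eq:pintz}
\limsup_{m\to\infty}\frac{d_m}{(\log m)^{c(\ell)}\Delta_\ell(m)}>0,
\qquad c(\ell)=C_1e^{-C_2\ell}.
\eeq
We know of no improvement of \eqref{eq:pintz}. If only the neighbours on one side are considered, the ratio can exceed any multiple of $\log m$ \cite{Pin2}. That problem needs just one cluster of primes, whereas \eqref{eq:pintz} needs two clusters with no prime between them.

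More is known about single large gaps. Let $\log_\nu$ denote the $\nu$-fold iterated logarithm. Improving on \cite{FGKMT}, a recent preprint of OpenAI \cite{OA1} finds gaps below $N$ of size $\gg G(N)$, where
\beq\label{eq:G}
G(N)=\frac{\log N\,(\log_2N)^2\log_4N}{(\log_3N)^2}.
\eeq
A second preprint \cite{OA2} shows that, for every $A$, a positive proportion of the gaps exceed $A\log p_n$.

In the present work we show that \eqref{eq:pintz} holds with $c(\ell)=1/2$ for every $\ell$, and even with $\sqrt{G(m)}$ in place of $(\log m)^{c(\ell)}$. We also show that $T_n$ changes sign $\gg X$ times for $n\le X$, which is the best possible order. All the results are unconditional.

\section{Some remarks and stronger forms of Pintz's theorems}

We begin with the quantitative form of the Erd\H os--P\'olya--Tur\'an conjecture.

\begin{theorem}\label{th:1}
Suppose that $\alpha_1,\dots,\alpha_\ell$ include a positive and a negative number, and let $A>0$. For all sufficiently large $X$ the following statements hold, with constants depending on the $\alpha_i$ and on $A$.

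{\rm(i)} The sequence $(T_n)_{n\le X}$ has $\gg X$ sign changes.

{\rm(ii)} Each of the inequalities $T_n>A\log n$ and $T_n<-A\log n$ has $\gg X$ solutions $n\le X$.

{\rm(iii)} We have $\max_{n\le X}T_n\gg G(X)$ and $\max_{n\le X}(-T_n)\gg G(X)$.
\end{theorem}

This will follow from two theorems on local maxima of $d_m$. In both, $C$ is a sufficiently large absolute constant. The first concerns their frequency.

\begin{theorem}\label{th:2}
Fix a natural number $\ell$ and a real $A\ge1$. Let $N\ge N_0(\ell,A)$ and $1\le K\le e^{-C\ell}\sqrt{\log N}$. Then the number of $m$ with
\beq\label{eq:th2}
N<p_m\le3N,\qquad d_m>K\Delta_\ell(m),\qquad d_m>\frac{A\log N}{K}
\eeq
is $\gg_{\ell,A}K^{-\exp(C\ell)}N/\log N$. In particular, for any fixed $\ell$ and $K$, the $m$ satisfying $d_m>K\max(\log m,\Delta_\ell(m))$ have positive lower density.
\end{theorem}

The second concerns their size.

\begin{theorem}\label{th:3}
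There is an absolute constant $N_0$ such that for $N\ge N_0$, $\ell\ge1$ and $1\le K\le e^{-C\ell}\sqrt{G(N)}$ there exists an $m$ with
\beq\label{eq:th3}
N<p_m\le3N,\qquad d_m>K\Delta_\ell(m),\qquad d_m>e^{-C\ell}\,\frac{G(N)}{K}.
\eeq
In particular, for every fixed $\ell$,
\beq\label{eq:half}
\limsup_{m\to\infty}\frac{d_m}{(\log m)^{1/2}\Delta_\ell(m)}=\infty.
\eeq
\end{theorem}

To deduce Theorem~\ref{th:1}, take $N=p_{\lfloor X\rfloor}/3$ and $K=2\sum_i|\alpha_i|/\min_{\alpha_j\ne0}|\alpha_j|$. If $d_m>K\Delta_\ell(m)$, then
\[
T_{m-j}/\alpha_j\ge d_m/2\qquad\text{whenever }\alpha_j\ne0.
\]
In particular $T_n$ changes sign in $[m-\ell,m-1]$. So Theorem~\ref{th:2}, used with a suitably enlarged $A$, gives (i) and (ii), and Theorem~\ref{th:3} gives (iii).

\begin{remark}
Theorem~\ref{th:3} is uniform in $\ell$. For $0<\delta<1/2$ it gives $d_m>(\log N)^{1/2-\delta}\Delta_\ell(m)$ with $\ell$ as large as $(\delta/C)\log_2N$.
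\end{remark}

\begin{remark}
One expects \eqref{eq:half} to hold with the exponent $1$. We do not prove this. Section~\ref{sec:limit} describes an obstruction which appears exactly at the square root of the largest available gap.
\end{remark}

The plan is as follows. We place four short intervals in the shape of the second step of a Cantor set. Whichever two of them contain many primes, a dominant gap results, provided that there are no primes between the intervals (Lemma~\ref{lem:cantor}). Thus stray primes in the other two intervals do no harm, and two changes of scale suffice for every $\ell$. In \cite{Pin1} the number of scales is exponential in $\ell$.

The primes are produced by the Maynard--Tao method \cite{May}. The idea of spreading them over several blocks by an upper bound for prime pairs comes from Banks, Freiberg and Maynard \cite{BFM} and was refined by Pintz \cite{Pin3}. Four blocks suffice if the constant in this bound is below $4$, and Merikoski \cite{Mer} obtained such a constant for Maynard--Tao weights of fixed dimension. We need it for more general weights, and prove it in Section~\ref{sec:3}. The part of our weight which makes the intermediate numbers composite follows the idea of \cite{OA1}, \cite{OA2}. Weights which favour primes in some intervals and suppress them in others, together with a second moment bound that yields positive density, also occur in Lau's work \cite{Lau} under the Elliott--Halberstam conjecture. No result of these preprints is assumed below.

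\section{Primes and prime pairs with a general weight}\label{sec:3}

Apart from standard sieve estimates, we use two results on the sums
\[
\vartheta(\chi)=\sum_{N<p\le2N}\chi(p)\log p.
\]
An asterisk restricts a sum to primitive characters.

\begin{theoA}[Gallagher]
Let $\theta>0$ be fixed and sufficiently small. For large $N$ there is a number $B$, equal either to $1$ or to a prime with $\log_2N\ll B\le N^\theta$, such that
\[
\sum_{\substack{1<q\le N^\theta\\(q,B)=1}}\ \sideset{}{^*}\sum_{\chi\bmod q}|\vartheta(\chi)|\ll Ne^{-c/\theta}.
\]
Here $c>0$ and the implied constant are absolute.
\end{theoA}

This follows from \cite[Theorem 7]{Gal}, in the form given in \cite[Lemmas 4.1 and 4.3]{MV}. If there is an exceptional modulus, $B$ is its greatest prime factor. For the next result see \cite[Chapter 28]{Dav}.

\begin{theoB}[Vaughan]
For $1\le Q\le N$ we have
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}|\vartheta(\chi)|
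\ll\bigl(N+N^{5/6}Q+N^{1/2}Q^2\bigr)\log^4N.
\]
\end{theoB}

Both bounds remain true if $(N,2N]$ is shifted by at most $\log^2N$, since this changes each $\vartheta(\chi)$ by $O(\log^3N)$.

Let $\eps>0$ be a small constant, to be fixed at the end of Section~\ref{sec:4}. Until then, implied constants are absolute and $N$ is large in terms of $\eps$. Take $B$ from Theorem~A with $\theta=4\eps$, and put
\[
R=N^\eps,\qquad P=\prod_{p\le N,\ p\ne B}p.
\]
Sums over $n$ run through $N<n\le2N$, and the shifts $h,h',s$ are integers in $[1,\log^2N]$. For a function $w$ of period $P$, let $\E w$ be its mean value. For a set $\cE$ of shifts, let $\E_\cE w$ be its mean over those $n\bmod P$ with $(n+h,P)=1$ for all $h\in\cE$. We abbreviate this to $\E_h$ or $\E_{h,h'}$. In each of these means, the residues of $n$ modulo different primes are independent.

We say that $w$ has \emph{level} $R$ if it is a sum of functions, each having some period $q\mid P$ with $q\le R$. Such a $w$ is a combination of at most $R^2$ additive characters with denominators at most $R$. If $w\ge0$, all its Fourier coefficients have modulus at most $\E w$. Hence, for $d\mid P$,
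\beq\label{eq:ap}
\sum_{n\equiv a\,(d)}w(n)=N\,\E\bigl(w\one_{n\equiv a\,(d)}\bigr)+O(R^3\E w).
\eeq
Positivity can be used in the same way for multiplicative characters.

\begin{lemma}\label{lem:one}
Let $w\ge0$ have level $R$, and put $Q=N^{1/2}R^{-5}$. Suppose that $\beta(n)=\sum_{d\mid n+h'}\lambda_d\ge0$ for all $n$, where the $\lambda_d$ are supported on $d\mid P$, $d\le Q$, and $|\lambda_d|\le2$. Then
\[
\sum_nw(n)\beta(n)\one_\cP(n+h)
=\frac N{\log N}\Bigl((1+O(\eps))\E_h(w\beta)+O(R^{-1/2}\E_hw)\Bigr).
\]
\end{lemma}

\begin{proof}
On the set $(n+h,P)=1$ we expand $w$, $\beta$ and $\Phi=w\beta$ in the functions $\chi(n+h)$, where $\chi$ runs through the primitive characters of conductor $q\mid P$. Thus $\widehat\Phi(\chi)=\E_h(\Phi(n)\overline\chi(n+h))$, and by positivity
\[
|\widehat\Phi(\chi)|\le\E_h\Phi,\qquad|\widehat w(\chi)|\le\E_hw.
\]
We have
\[
\sum_n\Phi(n)\one_\cP(n+h)\log(n+h)=\sum_\chi\widehat\Phi(\chi)\vartheta(\chi),
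\]
with the interval in $\vartheta$ shifted by $h$. By the prime number theorem and Theorem~A, the conductors $q\le R^4$ contribute $(1+O(\eps))N\E_h\Phi$.

If $\chi$ has conductor $q$, then
\[
|\widehat\beta(\chi)|\le\sum_{d\le Q,\ q\mid d}\frac2{\varphi(d)}\ll\frac{\log^3N}q.
\]
Further, $\widehat w$ is supported on at most $R^2$ characters, all of conductor at most $R$. Multiplication by one of them changes a conductor by a factor of at most $R$. As $\widehat\Phi$ is the convolution of $\widehat w$ and $\widehat\beta$, it vanishes for $q>QR$ and satisfies
\[
\widehat\Phi(\chi)\ll q^{-1}R^3(\log N)^3\,\E_hw.
\]
We apply Theorem~B to dyadic ranges of $q\in(R^4,QR]$. These conductors contribute
\[
\ll R^3(\log N)^8\bigl(NR^{-4}+N^{5/6}+N^{1/2}QR\bigr)\E_hw\ll NR^{-1/2}\E_hw.
\]
Since $\log(n+h)\sim\log N$, the lemma follows.
\end{proof}

For distinct $h,h'$ of the same parity, let $\nu_p$ be the number of classes they occupy modulo $p$, and put
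\[
\mathfrak S=\prod_p(1-\nu_p/p)(1-1/p)^{-2}.
\]

\begin{lemma}\label{lem:two}
There is an absolute constant $\kappa>0$ such that, if $\eps$ is small enough, every $w\ge0$ of level $R$ satisfies
\[
\sum_nw(n)\one_\cP(n+h)\one_\cP(n+h')\le(4-\kappa)\,\mathfrak S\,\frac N{\log^2N}\,\E_{h,h'}w.
\]
\end{lemma}

\begin{proof}
We first make the weight independent of the prime factors of $n+h$ and $n+h'$. Let $w'(n)$ be the mean of $w(n')$ over those $n'\bmod P$ for which $((n'+h)(n'+h'),P)=1$ and $n'\equiv n\pmod p$ for every $p\mid P$ not dividing $(n+h)(n+h')$. This operation is linear and preserves periods dividing $P$. So $w'\ge0$ has level $R$, and $w'(n)=w(n)$ when $n+h$ and $n+h'$ are primes exceeding $N$.

Put $\mu=\E_{h,h'}w$. The mean of $w'$ over any set defined by prescribing $(n+h,P)$ and $(n+h',P)$ equals $\mu$. Hence
\beq\label{eq:indep}
\E(w'\beta)=\mu\,\E\beta,\qquad\E_h(w'\beta)=\mu\,\E_h\beta
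\eeq
for every function $\beta$ of these two greatest common divisors.

Next we use a simple form of the Chen--Pan inequality employed in \cite{Mer}. Fix $0<u\le1/10$ and put $Y=Q^{1/(3+u)}$. Let $\rho(n)$ be the indicator of the event that $n+h'$ has no prime factor $p<Y$ with $p\ne B$. Let $j(n)$ be the number of primes $q\in[Y,Y^{1+u})$ dividing $n+h'$. Since $1-j/2+\frac12\binom j3\ge0$ for all integers $j\ge0$, we have
\beq\label{eq:chen}
\one_\cP(n+h')\le\rho-\frac12\rho j+\frac12\rho\binom j3.
\eeq

With respect to $\E_h$, a prime $p\mid P$ divides $n+h'$ with probability $1/(p-1)$ if $p\nmid h-h'$, and with probability $0$ otherwise. The corresponding sieve product is
\[
V=\prod_{\substack{p<Y\\p\nmid B(h-h')}}\Bigl(1-\frac1{p-1}\Bigr)\sim\frac{e^{-\gamma}\mathfrak S}{\log Y}.
\]
For $2\le t\le4$ the linear sieve \cite[Chapters 11 and 12]{FI} supplies sums $\beta_t^-\le\rho\le\beta_t^+$ over divisors $d\le Y^t$ of $n+h'$. These $d$ are squarefree products of the sieving primes, the coefficients are bounded by $1$, and
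\[
\E_h\beta_t^+\le(F(t)+o(1))V,\qquad\E_h\beta_t^-\ge(f(t)-o(1))V.
\]
Here $f(t)=2e^\gamma\log(t-1)/t$, while $tF(t)=2e^\gamma$ for $t\le3$ and $(tF(t))'=f(t-1)$ for $t>3$. We have $\rho\le\beta^+_{3+u}$ and $\Sigma^-\le\rho j\le\Sigma^+$, where
\[
\Sigma^\pm(n)=\sum_{\substack{Y\le q<Y^{1+u}\\q\mid n+h',\ q\in\cP}}\beta^\pm_{3+u-\log q/\log Y}(n).
\]
Lemma~\ref{lem:one} applies to $w'$ and each of the non-negative functions $\beta^+_{3+u}$, $\Sigma^+$ and $\Sigma^+-\Sigma^-$, whose means are $O(V)$. We multiply \eqref{eq:chen} by $w'(n)\one_\cP(n+h)$ and sum over $n$. By \eqref{eq:indep}, the first two terms contribute at most
\beq\label{eq:firsttwo}
\frac{\mu NV}{\log N}\left(F(3+u)-\frac12\int_1^{1+u}f(3+u-t)\frac{dt}t+O(\eps)\right).
\eeq
From $f(2+v)=e^\gamma v+O(v^2)$ we obtain
\begin{align*}
(3+u)F(3+u)&=e^\gamma\bigl(2+\tfrac12u^2\bigr)+O(u^3),\\
\frac{3+u}2\int_1^{1+u}f(3+u-t)\frac{dt}t&=\tfrac34e^\gamma u^2+O(u^3).
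\end{align*}
Since $(3+u)\log Y=(1/2-5\eps)\log N$, the expression \eqref{eq:firsttwo} equals
\beq\label{eq:gain}
\Bigl(4-\frac{u^2}2+O(u^3+\eps)\Bigr)\frac{\mathfrak S\mu N}{\log^2N}.
\eeq

For the last term of \eqref{eq:chen} the right order of magnitude is enough. Selberg's sieve for $(n+h)(n+h')$ gives a majorant $\beta_0(n)\ge\one_\cP(n+h)\rho(n)$ with $\E\beta_0\ll\mathfrak S/\log^2N$. It is the square of a sum over divisors $d\mid P$, $d\le N^{1/20}$, with coefficients bounded by $1$. As $Y^{3(1+u)}\le N^{0.55}$, the function $\beta_0\binom j3$ is a combination of $O(N^{0.7})$ indicators of residue classes, with bounded coefficients. Its two factors depend on disjoint sets of primes, and $\E\binom j3\ll u^3$. By \eqref{eq:ap} and \eqref{eq:indep},
\[
\sum_nw'\beta_0\binom j3=\mu N\,\E\beta_0\,\E\binom j3+O(\mu R^3N^{0.7})\ll u^3\frac{\mathfrak S\mu N}{\log^2N}.
\]
This is absorbed by the error term in \eqref{eq:gain}. We now fix $u$ sufficiently small and take $\kappa=u^2/4$.
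\end{proof}

\section{The choice of the weight}\label{sec:4}

Let $C_0$ be sufficiently large in terms of $\eps$, and put
\beq\label{eq:par}
x=\frac\eps4\log N,\qquad z=x^5,\qquad W=\prod_{p\le x,\ p\ne B}p,\qquad k=4\lceil e^{C_0\ell}\rceil.
\eeq
For an integer $b$ and a real $y$, let
\[
\cS=\cS_b=\{1\le s\le y:(b+s,W)=1\}.
\]
In this section we assume that, for some $\eta$,
\beq\label{eq:hyp}
k\le\sqrt x,\quad y\le x\log^2x,\quad x^{-1/3}\le\eta\le\eps,\quad|\cS|\le\eps x\,\frac{\log(1/\eta)}{\log x}.
\eeq
In particular $|\cS|\le x$. Let $\cH\subseteq\cS$ have $k$ elements, and put $\cT=\cS\setminus\cH$. The weight will favour primes in $n+\cH$ and suppress them in $n+\cT$.

Let $\cR$ be the set of divisors of $P$ with no prime factor $\le z$. In this section $r$ and $r_s$ run through $\cR$. For $0\le t\le x$ we have
\beq\label{eq:M}
M(t):=\sum_{r\le e^t}\frac1{\varphi(r)}\asymp1+\frac t{\log x}.
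\eeq
The upper bound follows from Mertens' theorem. For the lower bound, recall that the sum of $1/\varphi(d)$ over squarefree $d\le e^t$ coprime to $q$ is at least $t\varphi(q)/q$.

Put $\psi_p(m)=-1$ if $p\mid m$, and $\psi_p(m)=1/(p-1)$ otherwise. For a vector $\br=(r_s)$, indexed by $\cS$ or by a subset of $\cS$, write
\[
\Psi_\br(n)=\prod_s\prod_{p\mid r_s}\psi_p(n+s),\qquad\varphi(\br)=\prod_s\varphi(r_s).
\]
A dash on a sum over $\br$ means that the $r_s$ are pairwise coprime. The functions $\Psi_\br$ are nearly orthogonal in the following sense.

\begin{lemma}\label{lem:orth}
Let $\cE\subseteq\cS$ with $|\cE|\le2$. Let $c(\br)$ be real numbers indexed by $\br\in\cR^{\cS\setminus\cE}$ and supported on $\prod r_s\le e^x$. Then, uniformly,
\[
\E_\cE\Bigl(\sideset{}{'}\sum_\br c(\br)\Psi_\br\Bigr)^2=(1+o(1))\sideset{}{'}\sum_\br\frac{c(\br)^2}{\varphi(\br)}.
\]
\end{lemma}

\begin{proof}
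Fix $p\mid P$ with $p>z$. The elements of $\cS$ are distinct modulo $p$. Put $e_0=1$ and $e_s=\sqrt{p-1}\,\psi_p(n+s)$ for $s\in\cS\setminus\cE$. A direct calculation gives
\[
\E_\cE\,e_s=O(p^{-3/2}),\qquad\E_\cE\,e_se_{s'}=\one_{s=s'}+O(1/p)\qquad(s,s'\ne0).
\]
Hence, as a quadratic form, the Gram matrix of $e_0$ and the $e_s$ lies between the two positive diagonal matrices
\[
\bigl(1\pm C'x^{1/2}p^{-3/2}\bigr)\operatorname{diag}\bigl(1,\,1\pm C'x/z,\dots,1\pm C'x/z\bigr),
\]
where $C'$ is absolute. The Gram matrix of the functions $\sqrt{\varphi(\br)}\,\Psi_\br$, for pairwise coprime $r_s$, is the tensor product over $p$ of these Gram matrices. Tensor products preserve inequalities between positive semidefinite matrices. Each $\br$ in the support of $c$ involves at most $x$ primes. The lemma follows because $x^2/z$ and $\sum_{p>z}x^{1/2}p^{-3/2}$ both tend to $0$.
\end{proof}

Fix a smooth non-increasing function $\xi$ with $\xi(t)=1$ for $t\le1$ and $\xi(t)=0$ for $t\ge2$. For $t\ge0$ let
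\[
U=\frac{\eps x}{k\log k},\qquad
g(t)=\frac{\xi\bigl(t/(U\sqrt k)\bigr)}{1+t/U},\qquad
g_0(t)=\frac{\xi\bigl(t/(\eta x)\bigr)-\xi\bigl(t/(\eta^2x)\bigr)}t,
\]
with $g_0(0)=0$. Both $U$ and $\eta^2x$ exceed $\log x$. So \eqref{eq:M} and partial summation give
\beq\label{eq:IL}
I:=\sum_r\frac{g(\log r)^2}{\varphi(r)}\asymp\frac U{\log x},\qquad
L:=\sum_r\frac{g(\log r)}{\varphi(r)}\asymp\frac{U\log k}{\log x},
\eeq
\beq\label{eq:omega}
\omega:=\Bigl(\sum_r\frac{g_0(\log r)}{\varphi(r)}\Bigr)^{-1}\asymp\frac{\log x}{\log(1/\eta)}.
\eeq
Define
\[
a_h(r)=g(\log r)\quad(h\in\cH),\qquad a_s(r)=\one_{r=1}-\omega g_0(\log r)\quad(s\in\cT).
\]
All these coefficients have modulus at most $1$ and vanish for $\log r>x/8$. By the choice of $\omega$,
\beq\label{eq:zero}
\sum_r\frac{a_s(r)}{\varphi(r)}=0,\qquad\sum_r\frac{|a_s(r)|}{\varphi(r)}=2\qquad(s\in\cT).
\eeq
Write $\sigma_\cH=\sum_{h\in\cH}\log r_h$ and $\sigma_\cT=\sum_{s\in\cT}\log r_s$. Our weight is given by
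\[
a(\br)=\xi(4\sigma_\cH/x)\,\xi(4\sigma_\cT/x)\prod_{s\in\cS}a_s(r_s),\qquad
\Theta=\sideset{}{'}\sum_\br a(\br)\Psi_\br,
\]
\beq\label{eq:w}
w(n)=w_{b,\cH}(n)=\one_{n\equiv b\,(W)}\,\Theta(n)^2.
\eeq
Since $a$ is supported on $\prod r_s\le e^x$ and $We^{2x}\le e^{4x}=R$, the weight $w$ has level $R$.

\begin{lemma}\label{lem:main}
Assume \eqref{eq:hyp}, and split $\cH$ into four parts $\cH_1,\dots,\cH_4$ of equal size. Consider the $n\in(N,2N]$ for which

{\rm(a)} every prime in $(n,n+y]$ belongs to $n+\cH$, and

{\rm(b)} at least two of the sets $n+\cH_i$ contain more than $\ell$ primes each.

\noindent The sum of $w(n)$ over these $n$ is $\gg NI^k/W$.
\end{lemma}

\begin{proof}
Put $I_s=\sum_ra_s(r)^2/\varphi(r)$ and $\Pi=\prod_{s\in\cS}I_s$. We have $I_s\ge1$ for all $s$, so $\Pi\ge I^k$. Regard the $r_s$ as independent random variables, with $r_s$ taking the value $r$ with probability $a_s(r)^2/(\varphi(r)I_s)$.

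A prime $p>z$ divides $r_s$ with probability at most $M(x)/(p-1)\ll x/p$. So the $r_s$ are pairwise coprime with probability $1-O(x^4/z)$. Since $tg(t)\le U$, the expectation of $\sigma_\cH$ is at most $kUL/I\ll\eps x$. Since $tg_0(t)\le1$, the expectation of $\sigma_\cT$ is at most $\omega|\cT|\ll\eps x$. The summands of $\sigma_\cT$ are at most $2\eta x$, so its variance is $O(\eta x^2)$. The inequalities of Markov and Chebyshev give
\beq\label{eq:tails}
\Pr(\sigma_\cH>x/8)\ll\eps,\qquad\Pr(\sigma_\cT>x/8)\ll\eta.
\eeq
These bounds remain true when some coordinates are omitted.

We claim that, for distinct $h,h'\in\cH$ and for $s\in\cT$,
\begin{align}
\E\Theta^2&=(1+O(\eps))\Pi,&\E_h\Theta^2&=(1+O(\eps))\Pi L^2/I,\label{eq:m1}\\
\E_{h,h'}\Theta^2&\le(1+o(1))\Pi L^4/I^2,&\E_s\Theta^2&\ll\eta\Pi.\label{eq:m2}
\end{align}
The first relation follows from Lemma~\ref{lem:orth} and the preceding paragraph. For the others, suppose that $(n+s,P)=1$ for all $s\in\cE$. Then $\Theta(n)=\sum'c(\br')\Psi_{\br'}(n)$, where $\br'=(r_s)_{s\notin\cE}$ and
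\[
c(\br')=\sideset{}{'}\sum_{(r_s)_{s\in\cE}}\frac{a(\br)}{\prod_{s\in\cE}\varphi(r_s)}.
\]
Here the dash refers to the whole vector $\br$. Put $a^*(\br')=\prod_{s\notin\cE}a_s(r_s)$. If $\cE\subseteq\cH$, then $|c|\le L^{|\cE|}|a^*|$, and Lemma~\ref{lem:orth} gives the upper bounds for $\E_h\Theta^2$ and $\E_{h,h'}\Theta^2$.

Now let $\cE$ consist of one element, and let $\br'$ have pairwise coprime coordinates with product at most $e^x$. Dropping the coprimality condition on the remaining coordinate changes $c$ by
\[
O\bigl(|a^*|\,xM(x)/z\bigr)=O(x^{-3}|a^*|).
\]
In what follows $\sigma_\cH$ and $\sigma_\cT$ are formed from $\br'$. If $\cE=\{h\}$ and both are at most $x/8$, then both cut-off factors equal $1$ in every non-zero term. So $c=(L+O(x^{-3}))a^*$, and \eqref{eq:tails} gives the lower bound for $\E_h\Theta^2$. If $\cE=\{s\}\subseteq\cT$ and $\sigma_\cT\le x/8$, the cut-off factors do not depend on $r_s$, so \eqref{eq:zero} gives $c\ll x^{-3}|a^*|$. If $\sigma_\cT>x/8$, we still have $|c|\le2|a^*|$. With \eqref{eq:tails} this proves the bound for $\E_s\Theta^2$, and the claim is established.

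We now choose $n\in(N,2N]$ at random, with probability proportional to $w(n)$, and write $\langle\cdot\rangle$ for the expectation. By \eqref{eq:ap} and \eqref{eq:m1},
\beq\label{eq:mass}
\sum_nw(n)=(1+O(\eps))N\Pi/W.
\eeq
The function $\Theta$ does not depend on $n\bmod W$, and the primes not dividing $W$ contribute a factor $1+o(1)$ to $\mathfrak S$. Therefore
\[
\E_sw=\frac{\E_s\Theta^2}{\varphi(W)}\quad(s\in\cS),\qquad
\mathfrak S\,\E_{h,h'}w=(1+o(1))\frac W{\varphi(W)^2}\,\E_{h,h'}\Theta^2.
\]
(All elements of $\cS$ have the same parity, since $2\mid W$.) Put
\[
\tau=\frac W{\varphi(W)\log N}\asymp\frac{\eps\log x}x,\qquad
\lambda=\frac k4\cdot\frac{\tau L^2}I\asymp\eps^2\log k.
\]
If $C_0$ is large enough, then $\lambda\ge\ell/\eps$.

By Lemma~\ref{lem:one} with $\beta=1$ and by \eqref{eq:m2}, the expected number of primes in $n+\cT$ is $\ll\tau\eta|\cT|\ll\eps$. For $s\le y$ outside $\cS$, the number $n+s$ has a factor in common with $W$. So (a) fails with probability $O(\eps)$.

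Let $X_i$ be the number of primes in $n+\cH_i$. Lemmas \ref{lem:one} and \ref{lem:two}, with \eqref{eq:m1} and \eqref{eq:m2}, give
\[
\langle X_i\rangle=(1+O(\eps))\lambda,\qquad\langle X_i^2\rangle\le(4-\kappa+O(\eps))\lambda^2,
\]
where the diagonal terms contribute $O(\lambda)=O(\eps\lambda^2)$. By Cauchy's inequality,
\[
\Pr(X_i>\ell)\ge\frac{(\langle X_i\rangle-\ell)^2}{\langle X_i^2\rangle}\ge\frac14+\frac\kappa{16}-O(\eps).
\]
The sum of these four probabilities is at most $1+3\Pr(\text{(b) holds})$. Hence (a) and (b) hold together with probability at least $\kappa/12-O(\eps)$, which exceeds $\kappa/20$ for small $\eps$. The lemma now follows from \eqref{eq:mass}.
\end{proof}

From now on $\eps$ and $C_0$ are fixed absolute constants.

\section{Proof of Theorem~\ref{th:3}}\label{sec:5}

Given $y>0$ and $K\ge1$, put $D=y/(K+2)^2$ and $D_1=(K+2)D$. Note that $D\ge y/(9K^2)$. We use the following four subintervals of $(0,y]$:
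\beq\label{eq:J}
\begin{aligned}
J_1&=(0,D],&J_2&=J_1+(K+1)D,\\
J_3&=J_1+(K+1)D_1,\qquad&J_4&=J_2+(K+1)D_1.
\end{aligned}
\eeq

\begin{lemma}\label{lem:cantor}
Suppose that every prime in $(n,n+y]$ lies in one of the intervals $n+J_i$, and that two of these intervals contain more than $\ell$ primes each. Then there is an $m$ with
\beq\label{eq:peak}
n<p_m\le n+y,\qquad d_m>K\Delta_\ell(m),\qquad d_m>\frac y{9K}.
\eeq
\end{lemma}

\begin{proof}
We find two intervals of a common length $D'\ge D$, each containing more than $\ell$ primes, which are separated by a prime-free interval of length $KD'$. If the two given indices are $1,2$ or $3,4$, we take the given intervals and $D'=D$. Otherwise one index lies in $\{1,2\}$ and the other in $\{3,4\}$. We then take $(n,n+D_1]$, $(n+y-D_1,n+y]$ and $D'=D_1$.

Let $p_m$ be the least prime in the second interval. Then $p_{m-\ell-1},\dots,p_{m-1}$ lie in the first interval and $p_m,\dots,p_{m+\ell}$ lie in the second. Hence $\Delta_\ell(m)<D'$ and $d_m>KD'\ge y/(9K)$.
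\end{proof}

Let $\mathfrak H$ be the family of sets $\cH$ which consist of $k/4$ integers from each $J_i$, none of them having a prime factor $\le k$. These sets are admissible, that is, they omit a residue class modulo every prime. If $D\ge k^3$, the lower bound sieve of level $k^{5/2}$ shows that each $J_i$ contains $\gg D/\log k$ such integers, and in particular at least $k$. Thus
\beq\label{eq:family}
|\mathfrak H|\gg_kD^k\qquad(D\ge k^3).
\eeq
For $\cH\in\mathfrak H$ we use Lemma~\ref{lem:main} with $\cH_i=\cH\cap J_i$. Its conditions (a) and (b) then imply \eqref{eq:peak}.

It remains to choose $b$. We do this by the Erd\H os--Rankin construction \cite{Ran}, arranged to spare $\cH$ (compare \cite{BFM}, \cite{Pin2}). With a sufficiently small absolute constant $c_1>0$, put
\[
y_0=c_1\frac{x(\log x)^2\log_3x}{(\log_2x)^2}\asymp G(N).
\]

\begin{lemma}\label{lem:rankin}
Let $y=y_0/k^2$, and let $\cH\subseteq[1,y]$ be an admissible set of $k$ integers. Then there is a $b$ with $\cH\subseteq\cS_b$ and $|\cS_b|\le\eps x/3$.
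\end{lemma}

\begin{proof}
At each prime $p\mid W$ for which nothing else is prescribed below, we choose $b\bmod p$ so that $p$ divides no $b+h$ with $h\in\cH$. If $k>\log x$, then $y=o(x)$ and this is already enough. So let $k\le\log x$, and put
\[
v=\tfrac12\log x,\qquad z_0=\log^5x,\qquad z_1=\exp\Bigl(\frac{\log x\log_3x}{5\log_2x}\Bigr).
\]
By admissibility there is an integer $b_0$ with $0\le b_0<\prod_{p\le v}p\le x$ such that no $b_0+h$ has a prime factor $\le v$. For $p\mid W$ we require $b\equiv b_0\pmod p$ if $p\le v$, and also if $p>z_1$ and $p\nmid\prod_h(b_0+h)$. All elements of $\cH$ survive these congruences. If $s\le y$ survives, then $b_0+s\le2y_0$ is of one of three types.

First, it may have no prime factor above $z_1$. Put $t=\log(2y_0)/\log z_1$, so that $t\log t\sim5\log_2x$. By the standard bound for smooth numbers \cite{Bru}, there are at most $2y_0e^{-(1+o(1))t\log t}\ll y_0/\log^4x$ such numbers.

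Secondly, it may be divisible by one of the $O(\log^2x)$ primes above $z_1$ which divide $B\prod_h(b_0+h)$. There are $O(y_0\log^2x/z_1)$ such numbers.

Otherwise it equals $qe$, where $q>x$ is prime and $e\le\log^2x$ has no prime factor $\le v$ other than possibly $B$. The number of these is
\[
\ll\frac{y_0}{\log x}\prod_{v<p\le\log^2x}\Bigl(1-\frac1p\Bigr)^{-1}\ll\frac{y_0}{\log x}.
\]

So $O(y_0/\log x)$ values of $s$ survive. We now treat the primes $p\mid W$ in $(z_0,z_1]$ one at a time. The classes modulo $p$ which meet $\cH$ contain at most $k(y/p+1)\ll x/\log^2x$ integers $s\le y$. As long as more than $\eps x/3$ survivors remain, some other class therefore contains a proportion at least $(1-1/\log x)/p$ of them. We choose $b\bmod p$ so as to remove this class. In the end the number of survivors is either at most $\eps x/3$, or
\[
\ll\frac{y_0}{\log x}\cdot\frac{\log z_0}{\log z_1}\ll c_1x.
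\]
For small $c_1$ this is again at most $\eps x/3$.
\end{proof}

We can now prove Theorem~\ref{th:3}. Its hypothesis implies $e^{C\ell}\le\sqrt{G(N)}$, so $k\le\sqrt x$ if $C$ is large enough. Take $y=y_0/k^2$. Again for large $C$, we have
\[
D\ge\frac{y_0e^{2C\ell}}{9k^2G(N)}\ge k^3,\qquad\frac y9\ge e^{-C\ell}G(N).
\]
Choose any $\cH\in\mathfrak H$, and take $b$ from Lemma~\ref{lem:rankin}. Then \eqref{eq:hyp} holds with $\eta=x^{-1/3}$. Lemma~\ref{lem:main} gives an $n\in(N,2N]$ to which Lemma~\ref{lem:cantor} applies, and \eqref{eq:peak} implies \eqref{eq:th3}. Taking $K=e^{-C\ell}\sqrt{G(N)}$, we obtain \eqref{eq:half}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:2}}\label{sec:6}

In this section implied constants may depend on $\ell$ and $A$. We use the intervals \eqref{eq:J} with $y=9A\log N$, so that $D\ge K^{-2}\log N\ge k^3$. Put $Z=x/\log x$. The upper bound sieve gives $|\cS_b|\ll Z$ for every $b$. Hence \eqref{eq:hyp} holds for all $b$ with one fixed $\eta=\eta(A)$. We add up all the available weights:
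\[
\Omega(n)=\sum_{b\bmod W}\ \sum_{\substack{\cH\in\mathfrak H\\\cH\subseteq\cS_b}}w_{b,\cH}(n).
\]
Each $\cH\in\mathfrak H$ occurs for at least $\prod_{p\mid W}\max(1,p-k)\gg W/\log^kx$ classes $b$. Also $I\gg Z$ by \eqref{eq:IL}. Let $\mathcal N$ be the set of $n\in(N,2N]$ for which some $m$ satisfies \eqref{eq:peak}. Lemmas \ref{lem:main} and \ref{lem:cantor}, with \eqref{eq:family}, give
\beq\label{eq:first}
\sum_{n\in\mathcal N}\Omega(n)\gg D^k\cdot\frac W{\log^kx}\cdot\frac{NZ^k}W\gg K^{-2k}NZ^{2k}.
\eeq
We will show that
\beq\label{eq:second}
\sum_n\Omega(n)^2\ll NZ^{4k}.
\eeq

The function $\Omega^2$ has level $R^2$. By \eqref{eq:ap} with $R^2$ in place of $R$, the left side of \eqref{eq:second} is $\ll N\E\Omega^2$. Weights belonging to different $b$ have disjoint supports. So, writing $\Theta_\cH$ for the function $\Theta$ in \eqref{eq:w}, it is enough to prove for each $b$ that
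\beq\label{eq:fourth}
\E\Bigl(\sum_{\cH\in\mathfrak H,\ \cH\subseteq\cS_b}\Theta_\cH^2\Bigr)^2\ll Z^{4k}.
\eeq

We split $\Theta_\cH=\sum_\cA\Theta_{\cH,\cA}$ according to the set $\cA=\{s\in\cT:r_s>1\}$. Only sets with $|\cA|\le\eta^{-2}$ occur. The coefficients of $\Theta_{\cH,\cA}$ are $(-\omega/x)^{|\cA|}$ times the values at $u_s=(\log r_s)/x$ of
\[
\xi\Bigl(4\sum_{h\in\cH}u_h\Bigr)\,\xi\Bigl(4\sum_{s\in\cA}u_s\Bigr)\prod_{h\in\cH}g(xu_h)\prod_{s\in\cA}xg_0(xu_s).
\]
This function does not depend on $x$, and it extends from $u_s\ge0$ to a smooth function of compact support. It vanishes if $u_s=0$ for some $s\in\cA$, so the conditions $r_s>1$ may be dropped. We multiply it by $\exp(\sum u_s)$ and apply Fourier inversion. Since $\omega/x\ll1/Z$, we get
\beq\label{eq:fourier}
\Theta_{\cH,\cA}(n)=Z^{-|\cA|}\int\phi(\mathbf t)\prod_{\substack{p\mid P\\p>z}}\Bigl(1+\sum_{s\in\cH\cup\cA}\frac{\psi_p(n+s)}{p^{(1+it_s)/x}}\Bigr)d\mathbf t,
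\eeq
where $\phi(\mathbf t)\ll_a(1+|\mathbf t|)^{-a}$ for every $a>0$.

Take four pairs $(\cH^{(\nu)},\cA^{(\nu)})$, $1\le\nu\le4$. Let $\mathcal U$ be the union of all eight sets, and put
\[
j=|\mathcal U|,\qquad j'=4k+\sum_\nu|\cA^{(\nu)}|\ge j.
\]
Multiply the four integrals \eqref{eq:fourier} and fix the variables of integration. Let $H$ be $2$ plus the largest of their absolute values, and let $E_p$ be the mean of the modulus of the product of the four factors at $p$. For every $p$ we have
\beq\label{eq:Ep1}
E_p\le1+O(p^{-1-1/x}).
\eeq
If $p$ divides no $n+s$ with $s\in\mathcal U$, the modulus of the product is at most $1+j'/p+O(p^{-2})$. In the remaining $j$ residue classes, one factor is $1-p^{-(1+it_s)/x}+O(1/p)$ and the others are bounded. So we also have
\beq\label{eq:Ep2}
E_p\le1+\frac{j'-j}p+O\Bigl(\frac{H\log p}{xp}+\frac1{p^2}\Bigr).
\eeq
We use \eqref{eq:Ep2} for $z<p\le e^{x/H}$, and \eqref{eq:Ep1} for the other primes $p>z$. The sum of $p^{-1-1/x}$ over the latter is at most $\log H+O(1)$. Hence $\prod_pE_p\ll H^{O(1)}Z^{j'-j}$. Integration yields
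\[
\E\prod_{\nu=1}^4\bigl|\Theta_{\cH^{(\nu)},\cA^{(\nu)}}\bigr|\ll Z^{4k-j}.
\]
The number $j$ is bounded, and each of its values arises from $O(|\cS_b|^j)=O(Z^j)$ choices of the four pairs. This proves \eqref{eq:fourth}, and hence \eqref{eq:second}.

By Cauchy's inequality, \eqref{eq:first} and \eqref{eq:second} give $|\mathcal N|\gg K^{-4k}N$. Every $n\in\mathcal N$ yields an $m$ satisfying \eqref{eq:th2}, and each $m$ arises from at most $y\ll\log N$ values of $n$. As $4k\le e^{C\ell}$, this proves the stated lower bound. For the last assertion take $A=K^2$ and $N=p_{\lfloor X\rfloor}/3$. Thus Theorem~\ref{th:2} is proved, and with it Theorem~\ref{th:1}. \hfill$\blacksquare$

\section{A remark on the exponent $1/2$}\label{sec:limit}

The square root in Theorem~\ref{th:3} comes from the two steps in \eqref{eq:J}. A single step, and hence the exponent $1$, would be possible if Lemma~\ref{lem:two} held with a constant below $2$. The parity problem prevents sieve methods from giving such a constant. The following elementary fact indicates that a different arrangement of the shifts would not help.

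\begin{prop}
Consider a finite increasing sequence of integers whose consecutive differences are at most $\Gamma$. It can be split into two subsequences such that, in each of them, any three consecutive differences $e_-,e,e_+$ satisfy
\[
e\le3\sqrt\Gamma\,\max(e_-,e_+).
\]
\end{prop}

\begin{proof}
Cut the sequence into blocks at the differences exceeding $\sqrt\Gamma$, and number the blocks in order. In each block mark the first element, and then repeatedly mark the first element which exceeds the last marked one by more than $\Gamma$. Two neighbours in a block are never both marked. Colour red the marked elements of the even blocks and the unmarked elements of the odd blocks. Colour the rest blue. By symmetry it is enough to consider the red subsequence.

All red differences are at most $3\Gamma$. Indeed, after an unmarked red element, one of the next two elements is red. After a marked red element, either its block has a further marked element within $2\Gamma$, or the block ends within $\Gamma$ and the second element after its end is red.

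Two consecutive red elements which are both unmarked lie in the same block, so their difference is at most $2\sqrt\Gamma$. Any other red difference has a marked endpoint. This endpoint is at distance more than $\sqrt\Gamma$ from every other red element, so $\max(e_-,e_+)>\sqrt\Gamma$. The assertion holds in both cases.
\end{proof}

If one of the two subsequences is chosen at random, each element is retained with probability $1/2$. Each pair is retained with probability at most $1/2$, which is twice the value for independent choices. So first moments, together with upper bounds for pairs that lose a factor $2$, should not be able to distinguish the primes from such a subsequence of a set twice as dense. This last step is heuristic. It suggests that an exponent $c>1/2$ can be reached in this way only by also producing prime gaps of size about $(\log N)^{2c}$, far beyond \eqref{eq:G}.

\end{document}
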